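\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\loss}[1]{\mathbf{L}(#1)}
\newcommand{\OPT}{\textup{OPT}}
\newcommand{\OMN}{\textup{OMN}}
\newcommand{\Gre}{\textup{Greedy}}
\newcommand{\Pat}{\textup{Patient}}
\newcommand{\Vig}{\textup{Vigilant}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Losses in Dynamic Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the dynamic matching market of Akbarpour, Li and Oveis Gharan, agents arrive and depart at random, and each of them meets acceptable partners at rate $d$. We determine the smallest achievable fraction of unmatched agents under each of the three information conditions of that model. For large $d$ it is asymptotic to $\log(2)/(d+1)$ if the planner has no warning of departures, to $e^{-d/2}/(d+1)$ if the planner is warned at the last moment, and to $e^{-d}/(d+1)$ if the planner knows the future. In the first and third cases we find the exact large-market limit for every $d>0$. In the second case the relative error is exponentially small in $d$. The optimum is attained by a simple new algorithm, which improves on the Patient algorithm by a factor asymptotic to $d/2$.
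\end{abstract}

\section{Introduction}

In a kidney exchange or an online labor market, participants come and go while the market is being cleared. The planner has to decide when to make a match, and which of the available matches to make. How much each decision matters depends on what the planner knows about departures.

Akbarpour, Li and Oveis Gharan \cite{ALO14,ALO20} introduced a benchmark model for these questions. Agents arrive at rate $m$, each pair of them is acceptable with probability $d/m$, and each agent becomes \emph{critical}, and must leave, at rate $1$. The \emph{loss} is the fraction of agents who leave unmatched. Their main theorem says that the Patient algorithm, which waits until an agent is critical, has at most $(d+1)e^{-d/2}$ times the loss of the Greedy algorithm, which never waits. They also compare these algorithms with three optima: the best online algorithm $\OPT$ that cannot see who is critical, the best online algorithm $\OPT^c$ that can, and the omniscient algorithm $\OMN$. Their upper and lower bounds on the three optimal losses differ by a constant factor, a factor of order $d$, and an exponential factor, respectively. This paper closes all three gaps.

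\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|cc|l}
 & Known lower bound & Known upper bound & This paper\\ \hline
$\OPT$ & $\frac{1}{2d+1}$ & $\frac{\log 2}{d}$ & $\frac{\log 2}{d+1}+O(d^{-3})$\\
$\OPT^c$ & $(1-o(1))\frac{e^{-d/2}}{d+1}$ & $\frac12e^{-d/2}$ & $\frac{e^{-d/2}}{d+1}+O(d^4e^{-d})$\\
$\OMN$ & $\frac{e^{-d}}{d+1}$ & $\frac12e^{-d/2}$ & $\frac{e^{-d}}{d+1}+O(e^{-2d})$
\end{tabular}
\end{center}

Our first result is that, without information on departures, Greedy is exactly optimal in the large-market limit, for every $d$.

Our second and main result is that, with this information, Patient is not within any constant factor of optimal. We design the \emph{Vigilant} algorithm. It waits as Patient does, except that it matches an agent as soon as she is down to her last neighbor. This exception is invoked for an exponentially small share of the agents, yet it divides the loss by about $d/2$. No online algorithm does asymptotically better.

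Our third result is an exact formula for the omniscient loss, again for every $d$. It shows that perfect foresight reduces the loss by a further factor of about $e^{d/2}$.

\subsection{Related Work}

The model and the known bounds in the table are from \cite{ALO14}, except for the lower bound on $\OPT^c$, which belongs to the journal version \cite{ALO20}. We include a short proof of that bound for completeness; our contribution to that row is the matching upper bound. Kakimura and Zhu \cite{KZ21} study Greedy and Patient in bipartite markets. B\"aumler, Bullinger, Kober and Zhu \cite{BBKZ22} allow other sojourn distributions, and show that a guaranteed minimum sojourn makes the loss of Greedy exponentially small. Ashlagi, Nikzad and Strack \cite{ANS23} consider easy- and hard-to-match agents. Arnosti, Niazadeh, Nuti and Simon \cite{ANNS26} find the optimal competitive ratio for the reward in a general model with abandonment. To our knowledge, none of the three gaps above had been closed.

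Our proofs borrow several ideas. The counting argument behind the first result adapts the one by which Anderson, Ashlagi, Gamarnik and Kanoria \cite{AAGK17} show that greedy bilateral exchange asymptotically minimizes waiting time when agents never depart. Matching vertices of degree one first is the rule of Karp and Sipser \cite{KS81} for static random graphs. The third result rests on a theorem of Bordenave, Lelarge and Salez \cite{BLS13}, and we solve their recursion by extending their single-type calculation \cite{BLS11,BLS13} to a continuum of types. Ameen, Sentenac and Yu \cite{ASY26} use local weak limits in a similar spirit for static bipartite markets.

\medskip
Section~\ref{sec:model} sets up the model, and Section~\ref{sec:contrib} states the results with an overview of each proof. Section~\ref{sec:opt} proves the online lower bounds and computes the omniscient loss. Section~\ref{sec:pool} studies the pool under Vigilant, and Section~\ref{sec:perf} bounds the losses of the algorithms. Section~\ref{sec:concl} describes what remains open.

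\section{The Model}\label{sec:model}

We use the model of \cite{ALO14} with no waiting cost. The market starts empty and runs during $[0,T]$. Arrivals form a Poisson process of rate $m$. An agent who arrives at time $t$ has an independent \emph{lifetime} $\ell$, drawn from the exponential law $\mu$ of mean $1$. Her \emph{window} is $[t,t+\ell]$. Each pair of agents is \emph{acceptable} independently with probability $p:=d/m$.

An agent stays in the \emph{pool} until she is matched or her window ends. In the second case she becomes \emph{critical}, and she \emph{perishes} unless she is matched at that instant. Two members of the pool are \emph{neighbors} if they form an acceptable pair, and only neighbors can be matched. Let $Z_t$ be the size of the pool. The number of windows containing $t$ is Poisson with mean at most $m$, so $\E Z_t\le m$ under any algorithm.

\paragraph{Online Algorithms.}
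An online algorithm sees the pool and its acceptable pairs, but not the future. It is \emph{informed} if it may react to an agent becoming critical. Under an \emph{uninformed} algorithm every critical agent perishes.

\paragraph{The Goal.}
The loss $\mathbf L$ of an algorithm is the expected number of agents who perish by time $T$, divided by $mT$. If $M$ is the number of pairs matched, then
\begin{equation}\label{eq:account}
1=\mathbf L+\frac{2\,\E M}{mT}+\frac{\E Z_T}{mT},\qquad 0\le \frac{\E Z_T}{mT}\le\frac1T .
\end{equation}
Put $\zeta:=\frac1{mT}\int_0^T\E Z_t\,dt$. Under an online algorithm each member of the pool becomes critical at rate $1$, so the expected number of critical agents is $\zeta mT$.

\paragraph{Optimum Solutions.}
We write $\loss\OPT$ and $\loss{\OPT^c}$ for the infimum of the loss over uninformed and informed online algorithms, respectively. Let $G$ be the graph on all agents whose edges are the acceptable pairs with intersecting windows. Every algorithm produces a matching of $G$. The omniscient algorithm $\OMN$ carries out a maximum one, whose size we denote by $\nu(G)$.

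\medskip
Limits of losses are taken with $d$ fixed and $m,T\to\infty$ at arbitrary relative speeds. We write $X\lesssim Y$ if $\limsup(X-Y)\le0$ in this regime. Asymptotics in $d$ are taken afterwards. We use the Mecke formula for Poisson processes \cite[Theorem 4.1]{LP17} throughout.

\section{Our Contributions}\label{sec:contrib}

Recall that Greedy matches an arriving agent with a neighbor whenever she has one, and that Patient matches a critical agent with a random neighbor whenever she has one. Neither makes any other match. The new algorithm uses the parameters
\[
q:=4d^2e^{-d/2},\qquad n:=\big\lceil(\tfrac12-10q)\,m\big\rceil .
\]

\begin{definition}[Vigilant Algorithm]
The pool is divided into a \emph{reserve} $U$ and a \emph{waiting list} $S$. There are two kinds of \emph{events}.
\begin{itemize}
\item \emph{An agent arrives.} If she has neighbors in $S$, match her with the one who joined $S$ first. Otherwise put her in $U$ and schedule a test for her, called her \emph{arrival test}.
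\item \emph{An agent becomes critical.} If she is in $U$ and has neighbors in $U$, match her with the one who arrived first. Otherwise she perishes.
\end{itemize}
Whenever an agent leaves $U$, schedule a test for each of her neighbors who remains in $U$. Tests take no time. They are processed one by one in the order of scheduling, with ties broken by arrival time, as part of the current event. A test of agent $a$ is discarded if $a$ has left $U$. If not, it is \emph{skipped} when $|U|\le n$ and \emph{performed} when $|U|>n$. A performed test has three outcomes.
\begin{itemize}
\item If $a$ has at least two neighbors in $U$, she \emph{passes} and nothing happens.
\item If $a$ has exactly one neighbor in $U$, she \emph{fails} and is matched with that neighbor.
\item If $a$ has no neighbor in $U$, she \emph{fails} and is moved to $S$.
\end{itemize}
\end{definition}

The threshold $n$ lets the market thicken. Without it, the degree-one rule would consume the edges of a thin market as they appear.

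\subsection{Value of Waiting}

When departures cannot be seen, neither waiting nor optimizing has any value in the limit.

\begin{theorem}\label{thm:uninformed}
For $d>0$, let $g(d)$ be the unique solution of $2e^{-dg}=1+g$. Then $\loss\OPT$ and $\loss\Gre$ both converge to $g(d)$. Moreover, $g(d)=\frac{\log2}{d+1}+O(d^{-3})$.
\end{theorem}

\begin{proof}[Proof Overview]
In every matched pair, the later agent found a neighbor when she arrived. So the pool size limits the number of matches, and Greedy reaches this limit. For an uninformed algorithm the pool size is also the perishing rate. See Proposition~\ref{prop:lower}(i) and Proposition~\ref{prop:fluid}.
\end{proof}

\subsection{Value of Optimization}

The following is our main theorem.

\begin{theorem}\label{thm:main}
For $d\ge40$,
\[
\frac{e^{-d/2}}{d+1}-\frac{e^{-d}}{2(d+1)}\;\lesssim\;\loss{\OPT^c}\;\le\;\loss\Vig\;\lesssim\;\frac{e^{-d/2}}{d+1}+14\,d^4e^{-d}.
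\]
\end{theorem}

\begin{proof}[Proof Overview]
An online algorithm with small loss has an average pool of at most about $m/2$ agents. Hence a fraction of about $e^{-d/2}$ of the agents, or more, have no neighbor on arrival. Each of them becomes critical before meeting anyone with probability $1/(d+1)$. This gives the lower bound (Proposition~\ref{prop:lower}(ii)).

Under Patient, agents also become isolated by losing their neighbors one at a time. Vigilant stops this at degree one. We show that tests rarely fail, that the reserve therefore stays above $n$, and that agents very rarely drop from degree two to degree zero within one event. Only the unavoidable loss remains (Theorem~\ref{thm:vig}).
\end{proof}

Theorems~\ref{thm:uninformed} and~\ref{thm:main}, with the value of $\loss\Pat$ from Proposition~\ref{prop:fluid}, replace the factor $(d+1)e^{-d/2}$ of \cite[Theorem 3.1]{ALO14} by the optimal one.

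\begin{corollary}
As $d\to\infty$,
\[
\loss\Vig=\frac{1+o(1)}{\log2}\,e^{-d/2}\cdot\loss\Gre=\frac{2+o(1)}{d}\cdot\loss\Pat ,
\]
and no online algorithm achieves a smaller leading constant.
\end{corollary}

\subsection{Value of Information}

Knowing the future is exponentially more valuable than knowing who is critical.

\begin{theorem}\label{thm:omn}
For $d>0$, let $\omega(d)$ be the largest value of
\[
(1-uv)(e^{-u}+e^{-v})-1
\]
over all $u,v>0$ with $uv<1$ that satisfy
\begin{equation}\label{eq:uv}
u(1+v)^2e^{v}=v(1+u)^2e^{u}=d(1-uv)^2 .
\end{equation}
Then $\loss\OMN\to\omega(d)$. Moreover, $\omega(d)=\frac{e^{-d}}{d+1}+O(e^{-2d})$.
\end{theorem}

\begin{proof}[Proof Overview]
The graph $G$ converges locally to a branching process whose types are lifetimes. By \cite{BLS13}, the loss is then given by a recursion on this tree. Windows of lengths $\ell$ and $\ell'$ overlap with frequency proportional to $\ell+\ell'$. This kernel has rank two, so the recursion reduces to two scalar equations. See Section~\ref{sec:omn}.
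\end{proof}

\subsection{Technical Contributions}

The analysis of Patient in \cite{ALO14} uses the fact that it never looks at the pairs that stay in the pool. The pool is then an Erd\H{o}s--R\'enyi graph, and its size is a Markov chain. An algorithm that reacts to degrees loses both properties. Vigilant is designed so that all it learns about the pairs that \emph{stay} in the reserve is that certain agents had enough neighbors. This is an increasing event. By Harris' inequality, low degrees in the reserve are therefore no more likely than in an Erd\H{o}s--R\'enyi graph, after any history and even in the middle of a cascade of tests. This one-sided comparison takes the place of the Markov property.

\section{Performance of the Optimum Solutions}\label{sec:opt}

This section proves Theorem~\ref{thm:omn} and the following lower bounds.

\begin{proposition}\label{prop:lower}
For every $d>0$,
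\[
\textup{(i)}\ \ \loss\OPT\gtrsim g(d),\qquad\qquad
\textup{(ii)}\ \ \loss{\OPT^c}\gtrsim\frac{e^{-d/2}}{d+1}-\frac{e^{-d}}{2(d+1)}.
\]
\end{proposition}

\subsection{Loss of the Optimum Online Algorithms}

An agent who arrives at time $t$ finds no neighbor with probability $\E(1-p)^{Z_t}$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\frac1T\int_0^T\E(1-p)^{Z_t}\,dt\ \ge\ (1-p)^{m\zeta}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
(i) An uninformed algorithm has $\mathbf L=\zeta$. The later member of each matched pair had a neighbor on arrival, so \eqref{eq:jensen} gives $\E M\le mT\,(1-(1-p)^{m\mathbf L})$. Substituting in \eqref{eq:account},
\[
2(1-p)^{m\mathbf L}\le 1+\mathbf L+1/T .
\]
Every limit point $\lambda$ of $\loss\OPT$ therefore satisfies $2e^{-d\lambda}\le1+\lambda$, which means $\lambda\ge g(d)$.

(ii) Almost surely no two windows end at the same time, so each match serves at most one critical agent. With \eqref{eq:account} this gives $\zeta\le\mathbf L+\E M/(mT)\le(1+\mathbf L)/2$.

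Suppose that an agent arrives at time $t$ and finds no neighbor. She perishes if her window ends before $T$ and before the next arrival acceptable to her. This has probability $(1-e^{-(d+1)(T-t)})/(d+1)$. By \eqref{eq:jensen},
\[
\mathbf L\ge\frac{(1-p)^{m(1+\mathbf L)/2}}{d+1}-\frac1T .
\]
So every limit point $\lambda$ of $\loss{\OPT^c}$ satisfies $\lambda\ge e^{-d/2}(1-d\lambda/2)/(d+1)$. If $\lambda\ge e^{-d/2}/(d+1)$ there is nothing to prove. Otherwise $d\lambda\le e^{-d/2}$, and the claim follows.
\end{proof}

\subsection{Loss of the Omniscient Algorithm}\label{sec:omn}

Let $\kappa(\ell,\ell'):=d(\ell+\ell')$. Let $\mathcal T$ be the random tree in which the root has a type drawn from $\mu$, and the types of the children of a vertex of type $\ell$ form a Poisson process of intensity $\kappa(\ell,\ell')\mu(d\ell')$. Every vertex has finitely many children.

\begin{lemma}\label{lem:local}
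Fix $r\ge1$ and a finite rooted graph $B$. The expected number of agents whose ball of radius $r$ in $G$ is isomorphic to $B$, divided by $mT$, converges to the probability that the ball of radius $r$ around the root of $\mathcal T$ is isomorphic to $B$.
\end{lemma}

\begin{proof}
By the Mecke formula, it suffices to study the ball around an extra agent with a uniform arrival time in $[0,T]$ and a lifetime drawn from $\mu$.

Start a branching process of windows on the real line from this agent's window. The children of a window $I$ are those points $(t,\ell')$ of a fresh Poisson process of intensity $d\cdot dt\,\mu(d\ell')$ for which $[t,t+\ell']$ meets $I$. If $I$ has length $\ell$, the admissible $t$ form an interval of length $\ell+\ell'$. So this process is a copy of $\mathcal T$. Given $\epsilon>0$, choose $N$ so that, with probability at least $1-\epsilon$, generations $0,\dots,r$ contain at most $N$ windows, all starting within distance $N$ of the start of the root's window.

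Now explore $G$ by breadth-first search. After $j$ agents have been processed, the undiscovered agents form a Poisson process. Its intensity is $m\,dt\,\mu(d\ell')$, for $t\in[0,T]$, times a factor between $(1-p)^j$ and $1$. So the new neighbors of the next agent can be obtained from her children in the branching process, by deleting those that start outside $[0,T]$ and deleting each of the others with probability at most $jp$. Each remaining pair of discovered agents is an edge with probability at most $p$. The two balls thus differ with probability at most $\epsilon+2N/T+2N^2p$.
\end{proof}

We use the following theorem, with the conventions $1/0=\infty$ and $1/\infty=0$.

\begin{theorem}[{Bordenave, Lelarge and Salez \cite[Theorem 1 and Section 3.1]{BLS13}}]\label{thm:bls}
Let $(V_j,E_j)$ be finite graphs with $|E_j|=O(|V_j|)$ which, rooted at a uniform vertex, converge locally in distribution to a random rooted tree. Then the fraction of vertices left uncovered by a maximum matching converges to the expected value, at the root of this tree, of the largest $[0,1]$-valued solution of
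\begin{equation}\label{eq:rec}
r_a=\Big(1+\sum_{b\text{ child of }a}\Big(\sum_{c\text{ child of }b}r_c\Big)^{-1}\Big)^{-1}.
\end{equation}
\end{theorem}

Let $r^*$ be this root value for $\mathcal T$. We claim that
\begin{equation}\label{eq:omnlimit}
\loss\OMN\to\E r^* .
\end{equation}
Take any sequence $m_j,T_j\to\infty$, and enumerate the pairs $(r,B)$ of Lemma~\ref{lem:local}. Consider a disjoint union of many independent copies of $G$ with parameters $(m_j,T_j)$. By the law of large numbers we can fix a realization in which the matching number, the number of edges and the first $j$ ball counts, each taken per vertex, are within $1/j$ of their expectations in $G$ divided by $m_jT_j$. By Lemmas~\ref{lem:local} and~\ref{lem:aux}(i), Theorem~\ref{thm:bls} applies to these graphs. So $1-2\,\E\nu(G)/(mT)\to\E r^*$, and \eqref{eq:account} gives \eqref{eq:omnlimit}.

It remains to compute $\E r^*$. Write $\ip fh:=\int fh\,d\mu$ and $Kf(\ell):=\int\kappa(\ell,\ell')f(\ell')\mu(d\ell')$. Call a pair $(x,y)$ of measurable $[0,1]$-valued functions \emph{balanced} if $y=e^{-Kx}$ and $x=e^{-Ky}$, and put
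\[
\Phi(x,y):=\ip1x+\ip1y+\ip x{Ky}-1 .
\]

\begin{lemma}\label{lem:rde}
$\E r^*$ is the maximum of $\Phi$ over balanced pairs.
\end{lemma}

\begin{proof}
Let $R=(R_\ell)_{\ell\ge0}$ be a measurable family of $[0,1]$-valued random variables, considered up to distribution, and let $\overline R:=\int\E R_\ell\,\mu(d\ell)$. Define two more families by
\[
H_\ell:=\sum_iR_{\ell_i},\qquad(\Theta R)_\ell:=\Big(1+\sum_i1/H_{\ell_i}\Big)^{-1}.
\]
In each formula $\{\ell_i\}$ is a Poisson process of intensity $\kappa(\ell,\ell')\mu(d\ell')$, and the summands are conditionally independent. The map $\Theta$ preserves the stochastic order. If $x(\ell)=\P[R_\ell>0]$ and $y=e^{-Kx}$, then
\begin{equation}\label{eq:support}
\P[H_\ell=0]=y(\ell),\qquad\P[(\Theta R)_\ell>0]=e^{-Ky(\ell)} .
\end{equation}

Suppose that this pair $(x,y)$ is balanced. For a family $Q$, taken independent of $H$, let
\[
I(Q):=\iint\kappa(\ell,\ell')\,\E\Big[\frac{Q_\ell}{Q_\ell+H_{\ell'}};\,H_{\ell'}>0\Big]\mu(d\ell)\mu(d\ell').
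\]
This is finite and nondecreasing in $Q$. On the event $(\Theta R)_\ell>0$ we have
\[
1-(\Theta R)_\ell=\sum_i\frac{1/H_{\ell_i}}{1+\sum_j1/H_{\ell_j}} .
\]
Applying the Mecke formula to the outer sum and integrating over $\ell$ gives $\ip1x-\overline{\Theta R}=I(\Theta R)$. Next, the indicator of $H_{\ell'}>0$ is the sum of $R_{\ell_i}/H_{\ell'}$ over the positive summands $R_{\ell_i}$ of $H_{\ell'}$. So the Mecke formula and the symmetry of $\kappa$ give
\[
1-\ip1y=\iint\kappa(\ell,\ell')\,\E\Big[\frac{R_\ell}{R_\ell+H_{\ell'}};\,R_\ell>0\Big]\mu(d\ell)\mu(d\ell')=I(R)+\ip x{Ky},
\]
where the last term is the contribution of $H_{\ell'}=0$. Together, the two identities give
\begin{equation}\label{eq:mean}
\overline{\Theta R}=\Phi(x,y)+I(R)-I(\Theta R).
\end{equation}

The right side of \eqref{eq:rec} is continuous and nondecreasing, so its largest solution is the decreasing limit of the iterates started from the constant $1$. Let $R^*_\ell$ be $r^*$ conditioned on the root having type $\ell$. Then $R^*=\lim_k\Theta^k1$ and $\Theta R^*=R^*$. By \eqref{eq:support} the pair $(x,y)$ of $R^*$ is balanced, and \eqref{eq:mean} gives $\E r^*=\Phi(x,y)$ for this pair.

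Conversely, let $(x,y)$ be any balanced pair. Let $R^0_\ell$ be Bernoulli with mean $x(\ell)$, and put $R^k:=\Theta^kR^0$. By \eqref{eq:support}, $\P[R^k_\ell>0]=x(\ell)$ for all $k$. In particular $R^1\le R^0$ stochastically, and so $R^{k+1}\le R^k$ for all $k$. By \eqref{eq:mean}, $\overline{R^{k+1}}\ge\Phi(x,y)$. Since $\Theta^k1\ge R^k$, letting $k\to\infty$ gives $\E r^*\ge\Phi(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omn}]
For a balanced pair, write $Kx(\ell)=\alpha\ell+u$ and $Ky(\ell)=\beta\ell+v$, where
\[
\alpha=d\ip1x,\quad u=d\ip\ell x,\quad\beta=d\ip1y,\quad v=d\ip\ell y .
\]
Then $x=e^{-\beta\ell-v}$ and $y=e^{-\alpha\ell-u}$. Evaluating the four integrals shows that balanced pairs correspond exactly to the positive solutions of
\[
\alpha=\frac{de^{-v}}{1+\beta},\qquad u=\frac\alpha{1+\beta},\qquad
\beta=\frac{de^{-u}}{1+\alpha},\qquad v=\frac\beta{1+\alpha}.
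\]
The second and fourth equations are equivalent to $uv<1$, $\alpha=\frac{u(1+v)}{1-uv}$ and $\beta=\frac{v(1+u)}{1-uv}$. The other two then become \eqref{eq:uv}. Since $\ip x{Ky}=(\beta u+v\alpha)/d$,
\[
\Phi=\frac{\alpha(1+v)+\beta(1+u)}d-1=(1-uv)(e^{-v}+e^{-u})-1 .
\]
With \eqref{eq:omnlimit} and Lemma~\ref{lem:rde}, this proves $\loss\OMN\to\omega(d)$.

Now let $d$ be large, and take a maximizer with $u\ge v$. Then $v<1$, and $\omega(d)\ge0$ forces $1-uv\ge1/2$. By \eqref{eq:uv} we get $d/(16e)\le u\le d$, and then $v\le de^{-u}/(1+u)^2=O(e^{-u}/d)$. Using \eqref{eq:uv} again,
\[
u\ge d(1-2uv)(1-3v)=d-O(de^{-u}).
\]
This first gives $u=d-O(1)$, and then $u=d-O(de^{-d})$ and $v=O(e^{-d}/d)$. Hence $\omega(d)=e^{-u}-(1+u)v+O(e^{-2d})$. The first equality in \eqref{eq:uv} says that $(1+u)v=\frac u{1+u}e^{-u}(1+O(v))$. Therefore
\[
\omega(d)=\frac{e^{-u}}{1+u}+O(e^{-2d})=\frac{e^{-d}}{d+1}+O(e^{-2d}).\qedhere
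\]
\end{proof}

\section{Modeling the Pool of the Vigilant Algorithm}\label{sec:pool}

In this section $d\ge40$ is fixed and $m$ is sufficiently large in terms of $d$. Put
\[
\theta:=de^{-d/2},\qquad\pi:=e^{-d/2+10dq},\qquad h:=\lceil d\rceil .
\]
Note that $q=4d\theta$. Since $10dq=40d^3e^{-d/2}<0.006$, we have
\begin{equation}\label{eq:pi}
\pi\le e^{-d/2}\big(1+41d^3e^{-d/2}\big)\le1.01\,e^{-d/2}.
\end{equation}
The goal of the section is to show that tests are rarely skipped.

\begin{proposition}\label{prop:thick}
There are numbers $\epsilon_m\to0$, depending only on $m$ and $d$, such that for every integer $k\ge h$ the probability that some test is skipped during $(k,k+1]$ is at most $\epsilon_m$.
\end{proposition}

The algorithm does not depend on $T$, so here we may let the market run forever.

\subsection{Conditional Distribution of the Reserve}

Vigilant can be run with two kinds of queries. It can \emph{read} whether a pair is acceptable, and it can \emph{ask} whether an agent has at least two neighbors in $U$. We implement it as follows.
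\begin{itemize}
\item When an agent arrives, read her pairs with the members of $S$.
\item To perform a test, ask the question.
\item When a member of $U$ becomes critical, fails a test or is chosen as a partner, read all her pairs with $U$. In each of these cases she then leaves $U$ for good.
\end{itemize}
The \emph{history} before a test consists of all arrival times and lifetimes, including future ones, and the answers to all earlier queries. It determines $U$, $S$ and everything the algorithm has done so far.

\begin{lemma}\label{lem:harris}
Conditionally on the history, a performed test fails with probability at most $\theta$, and it moves the agent to $S$ with probability at most $\pi$.
\end{lemma}

\begin{proof}
Fix the arrival times and lifetimes. Up to any given time, the algorithm is then a deterministic decision tree on finitely many independent Bernoulli$(p)$ variables, one for each pair. Consider a node of this tree at which a test of $a$ is about to be performed.

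The node is reached if and only if all earlier queries receive their recorded answers. Each negative answer to a question was followed by reading all the pairs involved, so it is implied by the values read. Each positive answer is an increasing event. Hence, given the history, the unread variables have the product law conditioned on an increasing event. All pairs inside the current set $U$ are unread.

Harris' inequality \cite{Har60} states that, under a product law, an increasing event and a decreasing event are nonpositively correlated. The events that $a$ has at most one neighbor in $U$, and that she has none, are decreasing. Since $|U|-1\ge n$, their conditional probabilities are at most $\P[\mathrm{Bin}(n,p)\le1]$ and $(1-p)^n$. The second quantity is at most $e^{-pn}\le\pi$. As $m\to\infty$, the first tends to a limit that is at most $(1+d/2)\pi<\theta$.
\end{proof}

We will also use a deterministic fact. Apart from arrival tests, every test is caused by an edge of $G$, at the moment when the first of its endpoints leaves $U$. Thus
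\begin{equation}\label{eq:onetest}
\text{each edge of $G$ causes at most one test.}
\end{equation}

\subsection{Lower Bounding the Size of the Reserve}

Let $Y_t$ and $s_t$ be the sizes of $U$ and $S$ once all events up to time $t$ have been processed, and let $F_t$ be the number of failed tests up to time $t$. Let $V_j$ be the number of agents whose windows meet $[j,j+1]$. It is Poisson with mean at most $2m$.

\begin{proof}[Proof of Proposition~\ref{prop:thick}]
Put $t_0:=k-h$. Below, ``with high probability'' means with probability tending to $1$ as $m\to\infty$, uniformly in $k$.

First we bound the number of failures. Fix an integer $j\in[t_0,k]$. With high probability $V_j\le2.1m$. Given $V_j$, the number of acceptable pairs among these agents is binomial, and with high probability it is at most $2.3dm$. By \eqref{eq:onetest}, there are then at most $3dm$ tests during $(j,j+1]$. By Lemma~\ref{lem:harris}, the number of failures among the first $\lfloor3dm\rfloor$ tests performed after time $j$ is stochastically at most $\mathrm{Bin}(\lfloor3dm\rfloor,\theta)$. So with high probability $F_{j+1}-F_j\le4d\theta m=qm$ for all $h+1$ values of $j$. In that case
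\begin{equation}\label{eq:F}
\int_{(t_0,t]}e^{-(t-r)}\,dF_r\le qm\,(1+1+e^{-1}+e^{-2}+\cdots)\le3qm\qquad(t_0\le t\le k+1).
\end{equation}
With high probability we also have $s_{t_0}\le V_{t_0}\le3m$.

Next, let $N_t$, $C_t$ and $C'_t$ count the arrivals, the critical members of $U$ and the critical members of $S$. In the natural filtration of the market,
\[
N_t-mt,\qquad C_t-\int_0^tY_r\,dr,\qquad C'_t-\int_0^ts_r\,dr
\]
are martingales. Their increments over $[t_0,k+1]$ have variance at most $(h+1)m$. By Doob's inequality, with high probability each of them stays within $m^{2/3}$ of its value at $t_0$ throughout this interval. Integrating by parts, the integral of $e^{-(t-r)}$ or $e^{-2(t-r)}$ over $(t_0,t]$ against any of them is then at most $2m^{2/3}$ in absolute value.

Assume that all these bounds hold; the rest of the argument is deterministic. Agents enter $S$ only by failing a test, so $ds\le dF-dC'$ as measures. Multiplying by $e^t$, integrating and using \eqref{eq:F}, we get
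\begin{equation}\label{eq:s}
s_t\le3me^{-(t-t_0)}+3qm+2m^{2/3}\qquad(t_0\le t\le k+1).
\end{equation}
Now consider $W:=Y-s$. An arrival raises $W$ by $1$, whether she enters $U$ or is matched with a member of $S$. A failed test of either kind lowers $W$ by $2$. A critical member of $U$ lowers it by at most $2$, and a critical member of $S$ raises it by $1$. Therefore
\[
dW\ \ge\ dN-2\,dC+dC'-2\,dF\ =\ (m-2W-s)\,dt-2\,dF+d\mathcal M,
\]
where $\mathcal M$ is the corresponding combination of the three martingales. Multiply by $e^{2t}$ and integrate, using $W_{t_0}\ge-3m$, \eqref{eq:F} and \eqref{eq:s}. For $t\in[k,k+1]$ and $\tau:=t-t_0\ge h$, this gives
\[
W_t\ge-3me^{-2\tau}+\frac m2(1-e^{-2\tau})-3me^{-\tau}-\frac32qm-6qm-O(m^{2/3}).
\]
Since $7e^{-h}\le q$, the right side is at least $(\frac12-8.5q)m-O(m^{2/3})$, which exceeds $n$. Thus $Y_t\ge W_t>n$ throughout $[k,k+1]$. The reserve does not grow while tests are being processed, so a test skipped at time $t$ would imply $Y_t\le n$. Hence no test is skipped during $(k,k+1]$.
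\end{proof}

\section{Performance Analysis}\label{sec:perf}

This section proves the following two statements. Together with Proposition~\ref{prop:lower}, they complete the proofs of Theorems~\ref{thm:uninformed} and~\ref{thm:main}. The first is implicit in the concentration bounds of \cite{ALO14}, and we give a short direct proof.

\begin{proposition}\label{prop:fluid}
For every $d>0$ we have $\loss\Gre\to g(d)$ and $\loss\Pat\to\rho(d)$, where $\rho(d)\in(0,1)$ solves $2\rho=(1+\rho)e^{-d(1+\rho)/2}$. As $d\to\infty$,
\[
g(d)=\frac{\log2}{d+1}+O(d^{-3}),\qquad\rho(d)=\big(\tfrac12+o(1)\big)e^{-d/2}.
\]
\end{proposition}

\begin{theorem}\label{thm:vig}
For $d\ge40$, $\ \loss\Vig\lesssim\dfrac{e^{-d/2}}{d+1}+14\,d^4e^{-d}$.
\end{theorem}

\subsection{Loss of the Greedy and Patient Algorithms}

\begin{proof}[Proof of Proposition~\ref{prop:fluid}]
Under Greedy the pool has no edges, and under Patient the pairs in the pool have never been read. In both cases $Z_t$ is a Markov chain. Its drift at state $z$ is, respectively,
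\[
f(z)=2m(1-p)^z-m-z\qquad\text{or}\qquad f(z)=m-2z+z(1-p)^{\max\{z-1,0\}} .
\]
In both cases $f(z)+z$ is nonincreasing on $[0,\infty)$, and $f$ has a root $z^*\in[0,m]$. So $(z-z^*)f(z)\le-(z-z^*)^2$. The squared jump sizes at $z$, weighted by their rates, sum to at most $m+4z$. Hence
\[
\frac{d}{dt}\E(Z_t-z^*)^2\le-2\,\E(Z_t-z^*)^2+5m .
\]
It follows that $\E(Z_t-z^*)^2\le m^2e^{-2t}+5m/2$, and so $|\zeta-z^*/m|\le1/T+2/\sqrt m$.

For Greedy, $\mathbf L=\zeta$ and $z^*/m\to g(d)$. For Patient, $z^*/m$ tends to the root $\xi$ of $1-2\xi+\xi e^{-d\xi}=0$. Every match made by Patient serves one critical agent, so $\zeta=\mathbf L+\E M/(mT)$. By \eqref{eq:account}, $\mathbf L=2\zeta-1+O(1/T)\to2\xi-1=\rho(d)$.

Finally, $0<g\le\log(2)/d$ and $(d+1)g=\log2+g-\log(1+g)=\log2+O(g^2)$. Likewise $0<\rho\le e^{-d/2}$, and substituting this in the equation for $\rho$ gives the last estimate.
\end{proof}

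\subsection{Loss of the Vigilant Algorithm}

We keep the notation of Section~\ref{sec:pool}, and all counts refer to the period $[0,T]$. Call an agent \emph{neglected} if one of her tests is skipped. Call a performed test \emph{late} if an earlier test in the same event has failed. We first sort the agents who perish into four classes.

\begin{lemma}\label{lem:classes}
Every agent who perishes in $U$ is neglected. Every agent who enters $S$ satisfies at least one of the following:
\begin{enumerate}
\item[(a)] she is neglected;
\item[(b)] she lies on a triangle of $G$;
\item[(c)] she enters $S$ at a late test;
\item[(d)] she enters $S$ at her arrival test.
\end{enumerate}
\end{lemma}

\begin{proof}
A member of $U$ has a test scheduled on arrival and after each loss of a neighbor. Suppose that she is not neglected. Then, between events, she has passed a test since she last lost a neighbor, so she has at least two neighbors in $U$. This proves the first claim.

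Now suppose that an agent enters $S$ and none of (a), (c), (d) holds. In an arrival event every performed test after the first is late, so the current event began with a critical agent. No test has failed earlier in this event, so only the critical agent and her partner have left $U$. Our agent had at least two neighbors in $U$ before the event and has none now. So she is adjacent to both of them, and (b) holds.
\end{proof}

Class (b) is handled by Lemma~\ref{lem:aux}(ii). The next three lemmas handle the others.

\begin{lemma}\label{lem:neglected}
The expected number of neglected agents is $o(mT)$.
\end{lemma}

\begin{proof}
At most $V_k$ agents have a test skipped during $(k,k+1]$, and $\E V_k^2\le9m^2$. By Proposition~\ref{prop:thick} and the Cauchy--Schwarz inequality, the expected total is at most $2mh+3m(T+1)\sqrt{\epsilon_m}$.
\end{proof}

\begin{lemma}\label{lem:late}
The expected number of agents who enter $S$ at a late test is at most $13\pi d^4e^{-d/2}\,mT$.
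\end{lemma}

\begin{proof}
By \eqref{eq:onetest} and Lemma~\ref{lem:aux}(i), the expected number of tests is at most $(1+d)mT$. So Lemma~\ref{lem:harris} gives $\E F_T\le\theta(1+d)mT$.

Let $D$ be the set of agents who leave $U$ during an event that contains a failed test. An event with $j\ge1$ failures removes at most $2+2j\le4j$ agents from $U$, so $|D|\le4F_T$. Every late test is caused by an edge of $G$ with an endpoint in $D$. By \eqref{eq:onetest}, the number of late tests is at most
\[
\sum_{a\in D}\deg_G(a)\le3d^2|D|+\sum_{a}\big(\deg_G(a)-3d^2\big)^+ .
\]
By Lemma~\ref{lem:aux}(iii), its expectation is at most
\[
\big(12d^2\theta(1+d)+12de^{-d}\big)mT\le13d^4e^{-d/2}\,mT .
\]
Whether a test is late is determined by the history before it. By Lemma~\ref{lem:harris}, each late test moves its agent to $S$ with conditional probability at most $\pi$.
\end{proof}

Let $P$ be the expected number of agents who perish in $S$. Members of $S$ become critical at rate $1$, so $P=\int_0^T\E s_t\,dt$.

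\begin{lemma}\label{lem:arrival}
The expected number of agents who enter $S$ at their arrival test and then perish is at most $\pi\big(\frac{mT}{d+1}+dP\big)$.
\end{lemma}

\begin{proof}
Suppose that $a$ joins $S$ when it has $s$ other members, and condition on the past of the market. Future arrivals who are acceptable to $a$, and to none of these $s$ agents, form a Poisson process of rate $d(1-p)^s$. If one of them comes while $a$ is in $S$, then $a$ is matched. Her remaining lifetime is exponential and independent of this process. So she perishes with probability at most
\[
\frac1{1+d(1-p)^s}\le\frac1{d+1}+1-(1-p)^s\le\frac1{d+1}+ps .
\]
The value of $s$ is determined by the history before her arrival test. By Lemma~\ref{lem:harris}, that test moves her to $S$ with conditional probability at most $\pi$. Summing over arrivals gives the bound
\[
\pi\int_0^Tm\Big(\frac1{d+1}+p\,\E s_t\Big)dt=\pi\Big(\frac{mT}{d+1}+dP\Big).\qedhere
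\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vig}]
By Lemmas~\ref{lem:classes} and~\ref{lem:neglected}, $\loss\Vig\lesssim P/(mT)$. By Lemma~\ref{lem:aux}(ii), the expected number of agents on triangles is $o(mT)$. Adding up the four classes of Lemma~\ref{lem:classes}, we get
\[
(1-d\pi)\frac P{mT}\ \lesssim\ \frac\pi{d+1}+13\pi d^4e^{-d/2}.
\]
By \eqref{eq:pi} and $d\ge40$, the right side is at most
\[
\frac{e^{-d/2}}{d+1}+41d^2e^{-d}+13.2\,d^4e^{-d}\le\frac{e^{-d/2}}{d+1}+13.3\,d^4e^{-d}.
\]
Moreover $(1-d\pi)^{-1}\le1+2de^{-d/2}$, and multiplying by this factor adds at most $0.1\,d^4e^{-d}$. The theorem follows.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

For large $d$, the three optimal losses are asymptotic to $\log2$, $e^{-d/2}$ and $e^{-d}$, each divided by $d+1$. This supports the conclusion of \cite{ALO14} that timing matters more than the use of the network, and it gives the size of each effect. Without information on departures, the network is worth nothing in the limit. With it, waiting reduces the loss by a factor of order $e^{d/2}/d$, and the network reduces it by a further factor of $d/2$. Watching for agents of degree at most one captures that entire second gain.

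We have not determined $\loss{\OPT^c}$ exactly for fixed $d$, and we have not shown that it converges. Theorem~\ref{thm:main} confines its limit points to an interval of relative width $O(d^5e^{-d/2})$. The constants in that theorem are not optimized, and it says nothing for $d<40$.

Two further questions seem natural. One is the optimal loss of an online planner who learns each lifetime on arrival, which would show how much of the value of foresight comes from departures alone. The other is whether Vigilant, like Patient, can be implemented when criticality is private information.

\appendix
\section{Auxiliary Inequalities}

\begin{lemma}\label{lem:aux}
The graph $G$ has the following properties.
\begin{enumerate}
\item[(i)] Its expected number of edges is at most $dmT$.
\item[(ii)] Its expected number of triangles is at most $d^3T/2$.
\item[(iii)] If $d\ge1$, then $\E\sum_a(\deg_G(a)-3d^2)^+\le12de^{-d}\,mT$.
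\end{enumerate}
\end{lemma}

\begin{proof}
Assign each edge or triangle to its member who arrives last. The windows of the other members contain her arrival time, and the number of earlier windows that do so is Poisson with mean at most $m$. So the two expectations are at most $mT\cdot mp$ and $mT\cdot\frac{m^2}2p^3$. This proves (i) and (ii).

For (iii), the degree $X$ of an agent with a given arrival time and lifetime $\ell$ is Poisson with mean at most $d(1+\ell)$. Since $e^{1/(3d)}\le1+\frac1{2d}$, averaging over $\ell$ gives
\[
\E e^{X/(3d)}\le\int e^{(1+\ell)/2}\mu(d\ell)=2\sqrt e\le4 .
\]
Now use $(X-3d^2)^+\le3d\,e^{X/(3d)-d}$ and sum over agents with the Mecke formula.
\end{proof}

\end{document}
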